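\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CAT}{\operatorname{CAT}}
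\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Negatively curved fillings of monotone M\"obius structures on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is an absolute constant $\ka_0<0$ such that every ptolemaic monotone M\"obius structure on the circle is induced by a proper $\CAT(\ka_0)$ space. For a structure that is strictly monotone in the sense of Buyalo, the space can be chosen so that all M\"obius automorphisms act on it by isometries. One cannot take $\ka_0=-1$, and without monotonicity there may be no $\CAT(\ka)$ filling for any $\ka<0$.
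\end{abstract}

\section{Introduction}

The Gromov product of a boundary continuous hyperbolic space $Y$ assigns a cross-ratio to any four points at infinity. These cross-ratios form a {\em M\"obius structure} $M_Y$ on $\di Y$, and $Y$ is called a {\em filling} of that structure. In the {\em inverse problem} of M\"obius geometry, the structure is given and a filling is to be found.

For the circle, the problem was posed by Buyalo \cite{Bu18}. He proved in \cite[Theorem~1.1]{Bu19} that a ptolemaic structure has a proper geodesic hyperbolic filling if it satisfies a quantitative monotonicity axiom M($\al$) and the Increment axiom. Hyperbolic fillings are known in much greater generality. Miao and Schroeder \cite{MS12} fill complete ptolemaic spaces by asymptotically $\mathrm{PT}_{-1}$ spaces. Biswas \cite{Bi21} gives a functorial, proper and geodesic filling of every compact quasi-metric antipodal space. None of these constructions provides an upper curvature bound.

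Yet such a bound is the source of the Ptolemy inequality: the boundary of a $\CAT(-1)$ space is ptolemaic, by a theorem of Foertsch and Schroeder \cite{FS11}. They also found a six-point space for which the converse fails. The structures that embed into the boundary of a real hyperbolic space are described by a condition of negative type, see Duchesne and Simon \cite{DS26}. Surfaces are too rigid to serve as fillings in general. Jyothis and Mart\'inez-Granado \cite{JM26} show that on a closed surface the strongly hyperbolic geodesic currents are dense, while the currents of nonpositively curved metrics are not.

We call a M\"obius structure on the circle {\em monotone} if it defines the usual topology, is ptolemaic, and in each of its metrics with an infinitely remote point the distance between the ends of an interval does not decrease when the interval grows. A monotone structure that satisfies M($\al$) is {\em strictly monotone}, see sect.~\ref{subsect:axioms}. Our main result shows that monotonicity alone gives a filling with a uniform negative curvature bound.

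\begin{thm}\label{thm:main}
There is an absolute constant $\ka_0<0$ such that for every monotone M\"obius structure $M$ on the circle there is a proper $\CAT(\ka_0)$ space $Y$ with $\di Y=S^1$ and $M_Y=M$. If $M$ is strictly monotone, then $Y$ can be chosen so that the action of the group $\Aut M$ of M\"obius automorphisms on $S^1$ extends to an isometric action on $Y$.
\end{thm}

Such a space is complete, geodesic, hyperbolic and boundary continuous, so Theorem~\ref{thm:main} contains the theorem of \cite{Bu19}. The Increment axiom is not needed, and the metrics of $M$ need be neither rectifiable nor doubling. The two most natural strengthenings are false.

\begin{thm}\label{thm:examples}
{\rm(a)} For every $\al<1$ there is a monotone M\"obius structure on the circle which satisfies {\rm M($\al$)} and has no $\CAT(-1)$ filling.

{\rm(b)} There is a ptolemaic M\"obius structure on the circle which defines the usual topology and has no $\CAT(\ka)$ filling for any $\ka<0$.
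\end{thm}

\begin{rem}
By rescaling, a structure $M$ that satisfies the topology and monotonicity axioms has a $\CAT(\ka)$ filling for some $\ka<0$ if and only if some power $M^\la$ is ptolemaic. The two parameters determine each other up to an absolute factor: given $\ka$ one can take $\la=\sqrt{-\ka}$, and given $\la$ one can take $\ka=\ka_0\la^2$.
\end{rem}

\begin{rem}
We obtain an equivariant filling for every ptolemaic quasicircle, monotone or not, see Corollary~\ref{cor:quasicircle}. We do not prove equivariance for the remaining monotone structures. We do not determine the best $\ka_0$, and we do not claim that $Y$ has finite dimension.
\end{rem}

{\em Structure of the paper}. In section~\ref{sect:moebius} we state the axioms and embed the circle, with controlled distortion of cross-ratios, into the boundary of a real hyperbolic space $H$. Theorem~\ref{thm:examples} is proved in section~\ref{sect:examples}, which is independent of what follows.

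In section~\ref{sect:lines} we encode $M$ by a H\"older function $f$ on the lines of $H$, in the spirit of the correspondence between cross-ratios and potentials \cite{Le95}. The task is then to give each line the length element $f\,ds$. Lines through one point may require different length elements, so in section~\ref{sect:lifts} we separate them by curves in a Hilbert space. These curves are built from the classical positive definite kernel $(\cosh|vv'|)^{-\ep}$, cp.~\cite{FH74}, \cite{MP14}.

In section~\ref{sect:twisted} we study metrics on the product of $H$ and a Hilbert ball. They are a variant of the warped products of Bishop and O'Neill \cite{BO69}. The warping function is a supremum, as in Ahlfors' method of supporting metrics \cite{Ah38}. In section~\ref{sect:filling} we choose this function so that the lifted lines are geodesics, and take for $Y$ their closed convex hull.

\section{M\"obius structures}
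\label{sect:moebius}

\subsection{Basic notions}

A {\em semi-metric} on a set $X$ is a symmetric function $|xy|\ge0$ that vanishes exactly on the diagonal. It is finite, except that one point may be at infinite distance from all the others. The cross-ratio of four distinct points is
$$\crr(x,y,z,u)=\frac{|xz|\,|yu|}{|xu|\,|yz|},$$
where infinite factors cancel. A M\"obius structure $M$ is a class of semi-metrics with the same cross-ratios. It contains finite semi-metrics. For each $\om\in X$ it also contains a semi-metric $|xy|_\om$ with infinitely remote point $\om$, unique up to a factor. The open balls of the latter semi-metrics generate the $M$-{\em topology}. We put $X_\om=X\sm\{\om\}$. For $\la>0$, the structure $M^\la$ is generated by $|xy|^\la$.

All $\CAT(\ka)$ spaces are assumed to be complete. If $Y$ is $\CAT(\ka)$ with $\ka<0$, then $M_Y$ is generated by $d_o(x,y)=e^{-(x|y)_o}$ for any $o\in Y$. Thus
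\begin{equation}\label{eq:induced}
2\ln\crr(x,y,z,u)=\lim_{n\to\infty}\big(|x_nz_n|+|y_nu_n|-|x_nu_n|-|y_nz_n|\big)
\end{equation}
for any sequences in $Y$ that converge to $x,y,z,u\in\di Y$. The rescaled space $\la Y$ is $\CAT(\ka/\la^2)$ and induces $M_Y^\la$.

\subsection{Axioms}
\label{subsect:axioms}

We use the following axioms for a M\"obius structure $M$ on $X=S^1$.

\begin{itemize}
\item[(T)] The $M$-topology is the usual one.
\item[(P)] $|xy||zu|\le|xz||yu|+|xu||yz|$ for all $x,y,z,u\in X$.
\item[(M)] $|xy||zu|\ge|xz||yu|$ if the pairs $(x,y)$, $(z,u)$ separate each other.
\item[(M($\al$))] $|xy||zu|\ge|xz||yu|+\al|xu||yz|$ for the same 4-tuples.
\end{itemize}

A structure on any set that satisfies (P) is {\em ptolemaic}. A structure on the circle is {\em monotone} if it satisfies (T), (P), (M). This class includes that of \cite{Bu18}, where the inequality in (M) is strict. As in \cite{Bu19}, a monotone structure is {\em strictly monotone} if it satisfies M($\al$) for some $\al\in[\sqrt2-1,1)$.

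Under (T) and (P), $|xy|_\om$ is a metric that defines the usual topology of $X_\om\cong\R$. Moreover, $|xy|_\om\to\infty$ as $y\to\om$, because $|xy|_\om$ is inversely proportional to $|y\om|_x$.

\subsection{Embeddings into real hyperbolic spaces}

Let $H$ be a real hyperbolic space of finite or countable dimension. We write $\crr_0$ for the cross-ratio on $\di H$. Let $\be\in(0,1]$ and $C_0\ge1$. A M\"obius structure on a subset $X\sub\di H$ is $(\be,C_0)$-{\em standard} if for all 4-tuples of distinct points
\begin{equation}\label{eq:standard}
\crr\le C_0\max\{\crr_0^\be,\crr_0^{1/\be}\}.
\end{equation}
Interchanging two entries gives also $\crr\ge C_0^{-1}\min\{\crr_0^\be,\crr_0^{1/\be}\}$.

The next lemma uses the method of Assouad \cite{As83}, with the order replacing the doubling property. See \cite{LS05} for a general result of this kind.

\begin{lem}\label{lem:embedding}
For every monotone structure $M$ there is a topological embedding $S^1\to\di H$ for which $M$ is $(1/2,C_0)$-standard with an absolute constant $C_0$.
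\end{lem}

\begin{proof}
Fix $\om$ and use the metric $|xy|_\om$. For $k\in\Z$ choose an increasing sequence $x_{k,i}\in X_\om$, $i\in\Z$, with consecutive distances $2^k$. It has no accumulation point in $X_\om$. Let $\phi_{k,i}$ be the distance to the complement of the interval $(x_{k,i-1},x_{k,i+2})$. This function is 1-Lipschitz and at most $3\cdot2^k$. By (M), it is at least $2^k$ on $[x_{k,i},x_{k,i+1}]$. For fixed $k$, at most three of these functions are nonzero at any point. Put
$$F(x)=\big(2^{-k/2}(\phi_{k,i}(x)-\phi_{k,i}(x_{0,0}))\big)_{k,i}.$$
For $d=|xy|_\om>0$ we have
$$\|F(x)-F(y)\|^2_{\ell^2}\le6\sum_k2^{-k}\min\{d,3\cdot2^k\}^2\le Cd$$
with an absolute constant $C$. Choose $k$ with $2^{k+1}<d\le2^{k+2}$ and $i$ with $x\in[x_{k,i},x_{k,i+1}]$. By (M) and the triangle inequality, $\phi_{k,i}(y)=0$. Hence $\|F(x)-F(y)\|^2\ge2^k\ge d/4$. It remains to put $F(\om)=\infty\in\ell^2\cup\{\infty\}=\di H$.
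\end{proof}

We call $M$ a $(\be,C_0)$-{\em quasicircle} if it is $(\be,C_0)$-standard for some identification of the circle with $\di H^2$.

\begin{lem}\label{lem:strict}
Every strictly monotone structure is a $(1,6)$-quasicircle.
\end{lem}

\begin{proof}
For $x_0<\dots<x_n$ in $X_\om$, axiom M($\al$) and induction give $|x_0x_n|_\om\ge\al\sum_i|x_ix_{i+1}|_\om$. So the length of any interval $xy$ lies between $|xy|_\om$ and $|xy|_\om/\al$. Arc length identifies $X_\om$ with $\R$, and $\crr\le\al^{-2}\crr_0\le6\crr_0$.
\end{proof}

\begin{lem}\label{lem:fuchsian}
A $(\be,C_0)$-quasicircle $M$ can be identified with $\di H^2$ so that $\Aut M$ acts by isometries of $H^2$ and $M$ is standard with constants depending only on $\be$, $C_0$.
\end{lem}

\begin{proof}
All bounds in this proof depend only on $\be$, $C_0$. By (\ref{eq:standard}), the group $G=\Aut M$ is uniformly quasisymmetric. Markovic \cite{Ma06} proved that a $K$-quasisymmetric group of the circle is conjugate to a group of fractional linear maps by a $K_1(K)$-quasisymmetric map. Quasisymmetric maps of the circle distort $\crr_0$ as in (\ref{eq:standard}), with controlled constants \cite{Va84}. So we may assume that the orientation preserving subgroup $G^+$ acts by isometries of $H^2$.

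Suppose there is $h\in G\sm G^+$. Every quasisymmetric map $g$ has a unique quasiconformal minimal Lagrangian extension $\wh g$ to $H^2$ \cite{BS10}, and the dilatation of $\wh g$ is bounded in terms of the quasisymmetry constant \cite{Se19}. If $g$ reverses orientation, we apply this after composing with a reflection. By uniqueness, extension commutes with inversion and with composition with isometries. Since $G^+$ has index two, it follows that $g\mapsto\wh g$ is an action of $G$. This action preserves the sum of the hyperbolic metric and its pullback by $\wh h$. Uniformizing the sum, we obtain a map of bounded dilatation that conjugates $G$ to a group of isometries.
\end{proof}

\section{Structures without fillings}
\label{sect:examples}

\subsection{Curvature $-1$}

We use the equality case in \cite[Theorem~1.1]{FS11}. If four distinct points at infinity of a $\CAT(-1)$ space give equality in (P), then their convex hull is isometric to an ideal quadrilateral in $H^2$ with diagonals $xy$, $zu$. The obstruction below is that of the six-point example in \cite{FS11}. We place it on a strictly monotone circle.

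\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $x_1,x_2,x_3\in S^1\sub\mathbb C$ be the cube roots of unity. Call the three sets $\{\pm x_i,\pm x_j\}$, $i\ne j$, {\em special}. Let $\cS$ be the real Sobolev space on $S^1$ with the norm $\|\nu\|^2=\sum_k(1+k^2)^{-5}|\wh\nu(k)|^2$. The Dirac measures $\de_x$ form a $C^4$ curve in $\cS$. Put
$$\cN=\Big\{\sum_ia_i(\de_{x_i}+\de_{-x_i}):\ \sum_ia_i=0\Big\},$$
and let $\pi:\cS\to\cS/\cN$ be the quotient map. For a small $\eta>0$ define
$$F(x)=(x,\eta\pi\de_x)\in\mathbb C\oplus\cS/\cN,\qquad d(x,y)=\|F(x)-F(y)\|.$$
The three segments $F(x_i)F(-x_i)$ have a common midpoint, and they have equal lengths by symmetry. Thus $F$ takes each special set to the vertices of a rectangle.

Choose a smooth symmetric function $\phi$ on $S^1\times S^1$ that equals $1$ near $(x_1,\pm x_2)$ and $-1$ near $(-x_1,\pm x_2)$. We require it to vanish near the diagonal and near all other unordered pairs of the points $\pm x_i$. Let $M$ be generated by $d_\tau=e^{\tau\phi}d$, where $\tau>0$ is small depending on $\eta$.

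{\em Axiom} (P). For 4-tuples in a neighborhood $U$ of the special ones, the three products in (P) are the same for $d_\tau$ and $d$. So (P) holds there.

There is $c>0$ such that $\|\pi\nu\|\ge c\|\nu\|$ for every measure $\nu$ supported on a 4-tuple outside $U$. Otherwise, a sequence of such measures would converge to a nonzero element of $\cN$. Its support contains a special set, so the 4-tuples would eventually enter $U$.

The function $\ip{\de_x}{\de_y}$ is of class $C^8$, and is smooth off the diagonal. Hence the derivatives of $d_\tau^2-d^2$ of order at most five in each variable are $O(\tau)$. For $\nu$ as above of total mass zero and for small $\tau$, we get
$$\iint d_\tau^2\,d\nu\,d\nu\le\big(-2\eta^2c^2+O(\tau)\big)\|\nu\|^2\le0.$$
By Schoenberg's criterion, the 4-tuple embeds isometrically into a Euclidean space. So it satisfies (P).

{\em Axioms} (T) {\em and} M($\al$). We have $d_\tau(x,y)=|x-y|e^{\psi(x,y)}$, where $\|\psi\|_{C^2}\to0$ as $\eta,\tau\to0$. This gives (T). For separating pairs, put $P_1=|xy||zu|$, $P_2=|xz||yu|$, $P_3=|xu||yz|$. In the chordal metric, $P_1=P_2+P_3$, and $l=\ln(P_1/P_2)$ is the integral of $|x-y|^{-2}\ge1/4$ over a product of two arcs. Passing to $d_\tau$ adds the mixed derivative of $\psi$ to the integrand. So it changes $l$ by at most $4\|\psi\|_{C^2}\min\{1,l\}$, and it changes $\ln(P_3/P_2)$ by at most $4\|\psi\|_{C^2}$. Therefore $(P_1-P_2)/P_3\to1$ uniformly as $\eta,\tau\to0$, and M($\al$) holds for small $\eta$, $\tau$.

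Suppose that $M$ has a $\CAT(-1)$ filling. The special sets give equality in (P). Thus the lines $L_i$ with ends $\pm x_i$ meet pairwise, at points $o_{ij}$. For a semi-metric of $M$ put
$$\Theta_{ij}=\frac{|x_i,x_j|\,|x_i,-x_j|}{|{-x_i},x_j|\,|{-x_i},-x_j|}.$$
For the metric $d_o$ with $o=o_{ij}$ we have $\Theta_{ij}=1$, as in $H^2$. Moving $o$ along $L_i$ by a distance $s$ multiplies $\Theta_{ij}$ by $e^{\pm2s}$. Hence $2|o_{ij}o_{ik}|=|\ln(\Theta_{ij}/\Theta_{ik})|$. The ratio on the right is a product of cross-ratios, so we may compute it with $d_\tau$. Then $\Theta_{12}=e^{4\tau}$, and the other five $\Theta_{ij}$ equal 1. The triangle $o_{12}o_{13}o_{23}$ has sides $2\tau,0,0$, a contradiction.
\end{proof}

\subsection{Dropping monotonicity}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
By \cite[Theorem~1]{EMN19}, there is a metric space that embeds coarsely into no $\CAT(0)$ space. For every $j\ge1$ it has a finite subset $F_j$ that admits no map $\phi$ to a $\CAT(0)$ space with
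\begin{equation}\label{eq:coarse}
\big|\,|\phi(x)\phi(y)|-\max\{0,\ln|xy|\}\,\big|\le j.
\end{equation}
Otherwise, an ultraproduct of such maps would be a coarse embedding.

Place isometric copies of the $F_j$ in $\ell^\infty$, translated along a ray by rapidly growing amounts. Enumerate their points consecutively as $x_0,x_1,\dots$, and let $x_{-1},x_{-2},\dots$ tend to infinity along the opposite ray. In $\ell^\infty\oplus\ell^\infty(\Z)$, join $x_i$ to $x_{i+1}$ by two segments through $((x_i+x_{i+1})/2,e_i)$, where $e_i$ is the $i$th unit vector. We obtain a properly embedded line. Add an infinitely remote point $\om$, and let $M$ be generated by $\|x-y\|^{1/2}$. The square root of any metric is ptolemaic \cite{FS11}, so $M$ satisfies (T) and (P).

Suppose that $M$ has a $\CAT(\ka)$ filling with $\ka<0$. For a suitable Busemann function $B$ of $\om$, the Gromov product based at $B$ satisfies $e^{-(x|y)_B}=\|x-y\|^{1/2}$. Let $\phi(x)$ be the point of the line $\om x$ where $B=0$. Since ideal triangles are uniformly thin, $|\phi(x)\phi(y)|$ differs from $2\max\{0,-(x|y)_B\}$ by a bounded amount. This gives (\ref{eq:coarse}) on $F_j$ for large $j$, a contradiction.
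\end{proof}

\section{Lines and potentials}
\label{sect:lines}

From now on, $X\sub\di H$ is a compact connected set with more than one point, $M$ is a ptolemaic $(\be,C_0)$-standard structure on $X$, and $G$ is a group of isometries of $H$ that preserves $X$ and $M$.

The construction has parameters $\de\in(0,1)$, $r_0>0$ and $0<\ep\le\min\{\de^2,\be/2\}$. We write $C$ for positive constants that depend only on $\be$, $C_0$. Constants $C'$ may also depend on $\de$, $r_0$. Neither depends on $\ep$.

\subsection{Lines}

A {\em line} is a unit speed geodesic $\ga:\R\to H$ whose ends $\ga_\pm=\ga(\pm\infty)$ lie in $X$. The set $\cL$ of lines has the metric $\dist(\ga,\ga')=|\ga(0)\ga'(0)|+|\ga(1)\ga'(1)|$. Closed bounded subsets of $\cL$ are compact, because $X$ is. We put $\ga^s=\ga(\cdot+s)$ and $\ov\ga(s)=\ga(-s)$.

For $v\in H$, let $\ga(\si_\ga(v))$ be the point of $\ga$ nearest to $v$. Let $r_\ga(v)$ be the distance from $v$ to $\ga$, and put $\rho_\ga=\ln\cosh r_\ga$. Then
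\begin{equation}\label{eq:fermi}
\cosh|v\ga(s)|=\cosh r_\ga(v)\cosh(s-\si_\ga(v)).
\end{equation}
If $B_\pm$ are the Busemann functions of $\ga_\pm$ that vanish at $\ga(0)$, this gives
\begin{equation}\label{eq:busemann}
2\si_\ga=B_--B_+,\qquad 2\rho_\ga=B_-+B_+.
\end{equation}
So $\si_\ga$, $\rho_\ga$ are smooth, and their gradients and Hessians have norm at most~1.

\subsection{The potential of $M$}

Fix a finite semi-metric $|xy|$ of $M$.

\begin{pro}\label{pro:potential}
There are $\La\ge1$ and $\theta>0$, depending only on $\be$, $C_0$, such that for every $\de$ there is a $G$-invariant function $f:\cL\to[1,\La]$ with the following properties.
\begin{itemize}
\item[(1)] $f(\ov\ga)=f(\ga)$, and $f_\ga(s)=f(\ga^s)$ is smooth with $|\dot f_\ga|,|\ddot f_\ga|\le\de$.
\item[(2)] $|f(\ga)-f(\ga')|\le C'\dist(\ga,\ga')^\be$.
\item[(3)] There is a function $b:\cL\to\R$ such that
$$\int_s^{s'}f_\ga=2\theta\ln|\ga_-\ga_+|-b(\ga^{s'})-b(\ov{\ga^s}),$$
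and $b(\ga)-b(\ga')\to0$ when $\ga_+=\ga'_+$ and $\dist(\ga,\ga')\to0$.
\end{itemize}
\end{pro}

\begin{proof}
For $z\in X\sm\{\ga_\pm\}$ put $\phi_\ga(z)=\ln(|\ga_-z|/|\ga_+z|)$. The same expression in the visual metric at $\ga(0)$ is the boundary value $\si_\ga(z)$. It takes all real values, since $X$ is connected. If $\si_\ga(z)-\si_\ga(z')=l\ge0$, then (\ref{eq:standard}) gives
$$\be l-\ln C_0\le\phi_\ga(z)-\phi_\ga(z')\le l/\be+\ln C_0.$$
Define
$$2\tau(\ga)=\sup_z\Big(\phi_\ga(z)-\frac2\be|\si_\ga(z)|\Big)+\inf_z\Big(\phi_\ga(z)+\frac2\be|\si_\ga(z)|\Big).$$
Compare with a point $z_0$ where $\si_\ga(z_0)=0$. We see that only points with $|\si_\ga(z)|\le\ln C_0$ matter, and that $|\tau(\ga)-\phi_\ga(z_0)|\le\ln C_0$. Also, $\tau(\ov\ga)=-\tau(\ga)$, and $\tau(\ga^s)$ is Lipschitz in $s$.

Let $T=(1+3\ln C_0)/(2\be)$. The function $f_0(\ga)=\tau(\ga^T)-\tau(\ga^{-T})$ takes values between $1$ and $\La=2T/\be+3\ln C_0$. It satisfies $f_0(\ov\ga)=f_0(\ga)$. It is $G$-invariant, because $\phi_{g\ga}(gz)-\phi_\ga(z)$ does not depend on $z$ for $g\in G$. Take an even, smooth, compactly supported probability density $\chi$ with $\int|\dot\chi|,\int|\ddot\chi|\le\de/\La$. Put $\theta=2T$ and
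$$f(\ga)=\int f_0(\ga^s)\chi(s)\,ds,\qquad
b(\ga)=\theta\ln|\ga_-\ga_+|-\int\!\!\int_{-T}^T\tau(\ga^{s+s'})\chi(s)\,ds'ds.$$
This gives (1). We have $\frac{d}{ds}b(\ga^s)=-f(\ga^s)$ and $b(\ga)+b(\ov\ga)=2\theta\ln|\ga_-\ga_+|$, which gives the formula in (3).

Let $d=\dist(\ga,\ga')$ be small. In the visual metric at $\ga(0)$, the ends of $\ga'$ are $C'd$-close to those of $\ga$. The points $z$ that matter for $f$ and $b$ stay at distance at least $1/C'$ from these ends, and for them $|\si_{\ga'}(z)-\si_\ga(z)|\le C'd$. Put $x=\ga_-$, $x'=\ga'_-$. By (P) and (\ref{eq:standard}),
$$\left|\frac{|x'z|\,|xz'|}{|xz|\,|x'z'|}-1\right|\le\frac{|xx'|\,|zz'|}{|xz|\,|x'z'|}\le C'd^\be$$
for all $z$, $z'$ at visual distance at least $1/C'$ from $x$. The same holds at the other end. Hence $\phi_{\ga'}-\phi_\ga$ differs from a constant by at most $C'd^\be$ on the points that matter. So does $\tau(\ga'^s)-\tau(\ga^s)$, with the same constant, for the relevant $s$. This proves (2). If $\ga_+=\ga'_+$, then the choice $z'=\ga_+$ shows that we may take $\ln(|\ga'_-\ga_+|/|\ga_-\ga_+|)$ as the constant. Thus $|b(\ga)-b(\ga')|\le C'd^\be$.
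\end{proof}

\section{Lifts of lines}
\label{sect:lifts}

We associate with every line a curve in a Hilbert space. Its speed is less than 1, and its acceleration points strongly away from the curves of the other lines that pass nearby.

\subsection{A profile function}

Put $\eta=10^{-4}/\La$ and $a=1/(12\eta)$. Choose $t_0>0$ with $(1+\sqrt\La(1+t_0)^{-\eta})^2\le10/9$, and put $\la=\eta^2/(1+t_0)$. For $h\in[1,\La]$ and $t\ge0$ define
\begin{gather*}
w(t)=e^{-\la t}(1+t)^{-\eta},\qquad P(t)=\frac{a^2w(t)^2}{\La}\Big(\la^2+\frac{\eta}{(1+t)^2}\Big),\\
\Psi_0(h,t)=aw(t)\Big(\sqrt{h/\La}+\big(1-\sqrt{h/\La}\big)(1+t)^{-\eta}\Big),\qquad\Psi_i=\partial_t^i\Psi_0,
\end{gather*}
and $\Pi(t)=\int_t^\infty P$. Note that $\Psi_0(h,0)=a$ for all $h$. The partial derivatives of $\Psi_0$ of order at most four are bounded by $Cw$. Since $\la\le-w'/w\le2\eta$, both $P$ and $\Pi$ lie between $w^2/C$ and $Cw^2$.

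\begin{lem}\label{lem:profile}
For all $h$, $t$ we have $\Psi_0\Psi_2/h\ge P$ and $\Psi_1^2/h\le\frac43P$. Furthermore, $\int_0^\infty\max_h\Psi_1^2\,dt\le1/16$ and $\Pi(0)\ge10$.
\end{lem}

\begin{proof}
Since $\Psi_0$ is a nonnegative combination of $e^{-\la t}(1+t)^{-\eta}$ and $e^{-\la t}(1+t)^{-2\eta}$,
$$|\Psi_1|\le\Big(\la+\frac{2\eta}{1+t}\Big)\Psi_0,\qquad\Psi_2\ge\Big(\la^2+\frac\eta{(1+t)^2}\Big)\Psi_0.$$
The ratio of $\Psi_0^2/h$ to $a^2w^2/\La$ lies in $[1,\La]$, and it is at most $10/9$ for $t\ge t_0$. This gives the first inequality. The second follows from
\begin{align*}
\La\Big(\la+\frac{2\eta}{1+t}\Big)^2&\le\frac{9\La\eta^2}{(1+t)^2}\le\frac{\eta}{(1+t)^2}&&(t\le t_0),\\
\frac{10}9\Big(\la+\frac{2\eta}{1+t}\Big)^2&\le\frac43\Big(\la^2+\frac{20\eta^2}{(1+t)^2}\Big)&&(t\ge t_0).
\end{align*}
Next, $\Psi_1^2\le a^2(2\la^2e^{-2\la t}+8\eta^2(1+t)^{-2})$, and the integral of this bound is at most $9a^2\eta^2=1/16$. Finally, $w^2\ge1/2$ on $[0,1]$, so $\Pi(0)\ge a^2\eta/(4\La)=10^4/576$.
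\end{proof}

\subsection{Curves in a Hilbert space}

There are a separable Hilbert space $\cE$ and a smooth map $p:H\to\cE$ with
$$\ip{p(v)}{p(v')}=(\cosh|vv'|)^{-\ep}.$$
Indeed, in the Klein model the right side is $(1-|x|^2)^{\ep/2}(1-|x'|^2)^{\ep/2}(1-\ip x{x'})^{-\ep}$, and the last factor is a power series in $\ip x{x'}$ with positive coefficients. We let $p(H)$ span $\cE$. Then $G$ acts orthogonally on $\cE$, and $p$ is equivariant.

For $\ga\in\cL$ put $p_\ga=p\circ\ga$ and $e_\ga^\pm=\ep p_\ga\pm\dot p_\ga$. Let
$$K_0(s)=(\cosh s)^{-\ep},\quad K_1(s)=\ep(1-\tanh s)K_0(s),\quad K_2(s)=\frac{\ep(1+\ep)}{(\cosh s)^{2+\ep}}.$$
Then $K_1=\ep K_0+\dot K_0$, $K_2=\ep K_1-\dot K_1$, $\int K_2\le3\ep$ and $|\int K_2-2\ep|\le C\ep^2$. Differentiating the kernel, we find $|\dot p_\ga|^2=\ep$, $|\ddot p_\ga|^2\le5\ep$ and
\begin{equation}\label{eq:kernels}
\begin{gathered}
\ip{p_\ga(\si)}{e_\ga^\pm(s)}=K_1(\pm(s-\si)),\qquad\ip{e_\ga^\pm(s)}{e_\ga^\pm(\si)}=K_2(\si-s),\\
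\ip{e_\ga^-(s)}{e_\ga^+(\si)}=(2\ep K_1-K_2)(\si-s).
\end{gathered}
\end{equation}

The new time parameter on $\ga$ is $t_\ga(s)=\ep\int_0^sf_\ga$. Put
$$\Psi_{i,\ga}(s)=\Psi_i(f_\ga(s),|t_\ga(s)|),\qquad W_\ga(s)=w(|t_\ga(s)|).$$
We have $W_\ga(0)=1$ and, for $D\ge0$,
\begin{equation}\label{eq:weight}
W_\ga(s)\le e^{\ep|s-s'|/2}W_\ga(s'),\qquad\ep\int_D^\infty W_\ga^2\le CW_\ga(D)^2.
\end{equation}
Define vectors $I_i^\pm(\ga)=\int_{\pm s>0}\Psi_{i,\ga}(s)e_\ga^\pm(s)\,ds$. With $p=p_\ga(0)$ and $f=f(\ga)$, let
$$c_0=2ap+I_0^++I_0^-,\qquad c_1=-I_1^++I_1^-,\qquad c_2=\frac{2\Psi_1(f,0)}fp+I_2^++I_2^-.$$
The maps $c_i:\cL\to\cE$ are continuous and $G$-equivariant, and $c_i(\ov\ga)=(-1)^ic_i(\ga)$.

\begin{lem}\label{lem:curves}
The curve $c_0(\ga^s)$ is smooth. Its velocity and acceleration with respect to $t=t_\ga(s)$ are $c_1(\ga^s)$ and $c_2(\ga^s)$. We have $|c_i|\le C$ and $|c_1|^2\le3/4$. The first two derivatives of $c_i(\ga^s)$ with respect to $s$ are bounded by $C\de$.
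\end{lem}

\begin{proof}
By (\ref{eq:kernels}) and Young's inequality,
$$|I_i^\pm|^2\le3\ep\int_{\pm s>0}\Psi_{i,\ga}^2\,ds\le3\int_0^\infty\max_h\Psi_i^2\,dt.$$
With Lemma~\ref{lem:profile}, this gives the bounds on $|c_i|$. Differentiation gives
$$\frac d{ds}I_i^\pm(\ga^s)=\mp\Big(\Psi_i(f_\ga(s),0)\,e_\ga^\pm(s)+\ep f_\ga(s)I^\pm_{i+1}(\ga^s)\Big).$$
The formulas for the velocity and acceleration follow, since $\Psi_0(h,0)=a$, $e_\ga^+-e_\ga^-=2\dot p_\ga$ and $e_\ga^++e_\ga^-=2\ep p_\ga$. The last assertion follows from the same identity, because $\sqrt\ep\le\de$.
\end{proof}

\subsection{Pairs of lines}

For $\ga,\wt\ga\in\cL$, the hyperboloid model gives
$$2\cosh|\ga(\si)\wt\ga(s)|=l_+e^{s-\si}+l_-e^{\si-s}+q_+e^{s+\si}+q_-e^{-s-\si}$$
with $l_\pm,q_\pm\ge0$. Put $J=l_+l_--q_+q_-$. This number is symmetric in the two lines, is unchanged by shifts, and changes sign when one line is reversed.

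We call the pair $(\ga,\wt\ga)$ {\em adjusted} if $\si_\ga(\wt\ga(0))=0$, $r_\ga(\wt\ga(0))\le r_0$ and $J\ge0$. Then all four coefficients are at most $2\cosh r_0$. We define $D_\pm\in[0,\infty]$ and $\De$ by
$$q_\pm=2e^{-2D_\pm}\cosh r_0,\qquad\De=\Pi(t_\ga(D_+))+\Pi(|t_\ga(-D_-)|).$$
The lines stay close on $[-D_-,D_+]$ and diverge outside of it. Terms that refer to an infinite $D_\pm$ are omitted. By (\ref{eq:weight}),
\begin{equation}\label{eq:Delta}
e^{-\be D_\pm}\le e^{-\ep D_\pm}\le W_\ga(\pm D_\pm)^2\le C\De.
\end{equation}
Let $\si(s)$, $r(s)$, $\rho(s)$ be the values of $\si_\ga$, $r_\ga$, $\rho_\ga$ at $\wt\ga(s)$, and put $\chi(s)=e^{\be(s-D_+)}+e^{-\be(s+D_-)}$.

\begin{lem}\label{lem:pairs}
For an adjusted pair we have $\dot\si\ge0$. If $0\le s\le D_+$, then
\begin{gather*}
r+|\dot\rho|+|\dot\si-1|+|f_{\wt\ga}(s)-f_\ga(\si(s))|\le C'\chi(s),\qquad|\si(s)-s|\le C',\\
|t_{\wt\ga}(s)-t_\ga(\si(s))|\le C'\ep\big(\chi(s)+e^{-\be D_-}\big).
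\end{gather*}
If $s\ge D_+$, then $\dot\si+|1-\dot\rho|\le C'e^{D_+-s}$ and $|\si(s)-D_+|\le C'$.
\end{lem}

\begin{proof}
In the hyperboloid model, the component of $\wt\ga(s)$ orthogonal to the plane of $\ga$ has the form $S=S_+e^s+S_-e^{-s}$, and $|S|=\sinh r$. By (\ref{eq:fermi}),
$$e^{\si}\cosh r=l_+e^s+q_-e^{-s},\qquad e^{-\si}\cosh r=l_-e^{-s}+q_+e^s.$$
Multiplying, we get $|S_\pm|^2=l_\pm q_\pm$ and $l_+l_-+q_+q_-=1+2\ip{S_+}{S_-}$. Differentiating, we get
\begin{equation}\label{eq:derivatives}
\dot\si=\frac J{1+|S|^2},\qquad1-\dot\rho=\frac{1+2e^{-s}\ip S{S_-}}{1+|S|^2}.
\end{equation}
We have $1\le(\sqrt{l_+l_-}+\sqrt{q_+q_-})^2\le4l_+l_-$, so $1/C'\le l_\pm\le C'$. Therefore $1/C'\le|S_\pm|e^{D_\pm}\le C'$ and $|J-1|\le C'e^{-D_+-D_-}$.

On $[0,D_++1]$, the quantities $r$, $|\dot\rho|$, $|\dot\si-1|$ are thus at most $C'(e^{s-D_+}+e^{-s-D_-})$. The same bound follows for $\dist(\wt\ga^s,\ga^{\si(s)})$ on $[0,D_+]$. Proposition~\ref{pro:potential}(2) and integration give the first group of estimates. For $s\ge D_+$ we have $1+|S|\ge e^{s-D_+}/C'$, and (\ref{eq:derivatives}) gives the rest.
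\end{proof}

We write $\err$ for any quantity with $|\err|\le C\de+C'\sqrt\ep$. The following is the main estimate.

\begin{lem}\label{lem:key}
Let $(\ga,\wt\ga)$ be adjusted, $c_i=c_i(\ga)$, $\wt c_i=c_i(\wt\ga)$. For $i\in\{0,1,2\}$ and $j\in\{0,1\}$,
$$\ip{c_i}{c_j-\wt c_j}=2\ep\Big((-1)^{i+j}\int_{D_+}^\infty+\int_{-\infty}^{-D_-}\Big)\Psi_{i,\ga}\Psi_{j,\ga}\,ds+\err\cdot\De.$$
\end{lem}

\begin{proof}
We have $|p_\ga(0)-p_{\wt\ga}(0)|\le\sqrt\ep\,r(0)\le C'\sqrt\ep\De$. Reversing both lines interchanges $I^+$ and $I^-$. So it suffices to show that
\begin{equation}\label{eq:half}
\ip{c_i}{I_j^+(\ga)-I_j^+(\wt\ga)}=2\ep(-1)^i\int_{D_+}^\infty\Psi_{i,\ga}\Psi_{j,\ga}\,ds+\err\cdot\De.
\end{equation}

Put $W=W_\ga$ and $u(\si)=\ip{c_i}{p_\ga(\si)}$. We have $K_0(s)\le2e^{-\ep|s|}$, $\int K_1e^{\ep|s|/2}ds\le C$ and $\int|\dot K_1|e^{\ep|s|/2}ds\le C\ep$. Hence (\ref{eq:kernels}) and (\ref{eq:weight}) give
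\begin{equation}\label{eq:u}
|u|\le CW,\qquad|\dot u|\le C\ep W.
\end{equation}
Consider $(\dot u+\ep u)(\si)=\ip{c_i}{e_\ga^+(\si)}$ for $\si\ge0$. The terms $p$ and $I_i^-$ of $c_i$ contribute at most $C\ep e^{-2\si}$, because $K_1(s),K_2(s)\le C\ep e^{-2s}$ for $s\ge0$. The remaining term contributes $(-1)^i\int_0^\infty\Psi_{i,\ga}(s)K_2(\si-s)\,ds$. Since $|\dot\Psi_{i,\ga}|\le C\de W$, we obtain
$$|\dot u+\ep u-2\ep(-1)^i\Psi_{i,\ga}|\le C\ep(\de W+e^{-2\si}).$$
Put $U=\Psi_{j,\ga}\cdot(\dot u+\ep u)$. By (\ref{eq:weight}) and (\ref{eq:Delta}), the integral $\int_{D_+}^\infty U$ has the form of the right side of (\ref{eq:half}). Also, $\ip{c_i}{I_j^+(\ga)}=\int_0^\infty U$. It remains to prove that
\begin{equation}\label{eq:head}
\Big|\ip{c_i}{I_j^+(\wt\ga)}-\int_0^{D_+}U\Big|\le C'\ep\De.
\end{equation}

The vector $c_i$ lies in the closed span of $p_\ga(\R)$. So (\ref{eq:fermi}) gives $\ip{c_i}{p(v)}=e^{-\ep\rho_\ga(v)}u(\si_\ga(v))$ for all $v\in H$. Thus $\ip{c_i}{I_j^+(\wt\ga)}=\int_0^\infty\wt U$, where
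$$\wt U(s)=\Psi_{j,\wt\ga}(s)\,e^{-\ep\rho}\big(\dot\si\,\dot u(\si)+\ep(1-\dot\rho)u(\si)\big).$$
We apply Lemma~\ref{lem:pairs} and (\ref{eq:u}). They give
\begin{align*}
|\wt U(s)|&\le C'\ep W(D_+)^2e^{D_+-s}&&(s\ge D_+),\\
|\wt U(s)-\dot\si\,U(\si(s))|&\le C'\ep W(s)^2\big(\chi(s)+\ep e^{-\be D_-}\big)&&(0\le s\le D_+).
\end{align*}
By (\ref{eq:weight}) and $\ep\le\be/2$, the integrals of both bounds are at most $C'\ep(W(D_+)^2+e^{-\be D_-})\le C'\ep\De$. Finally, $\int_0^{\si(D_+)}U$ differs from $\int_0^{D_+}U$ by at most $C'\ep W(D_+)^2$. This proves (\ref{eq:head}).
\end{proof}

\begin{cor}\label{cor:key}
If $\ep$ is small depending on $\be$, $C_0$, $\de$, $r_0$, then for every adjusted pair
\begin{itemize}
\item[(a)] $\ip{c_2}{c_0-\wt c_0}\ge(2+\err)\De$;
\item[(b)] $|\wt c_1|^2-|c_1|^2\le(8/3+\err)\De$;
\item[(c)] $|\ip{c_i}{c_j-\wt c_j}|+|\ip{\wt c_i}{\wt c_j-c_j}|\le(C+\err)\De$ for $i,j\in\{0,1\}$;
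\item[(d)] $1-f(\wt\ga)/f(\ga)\le\De/9$.
\end{itemize}
\end{cor}

\begin{proof}
Substitute $\ep\,ds=dt/f_\ga$ in Lemma~\ref{lem:key} and use Lemma~\ref{lem:profile}. This gives (a), the bound for the first term in (c), and
$$\err\cdot\De\le\ip{c_1}{c_1-\wt c_1}\le(8/3+\err)\De.$$

The last two estimates also hold with $c$ and $\wt c$ interchanged. Indeed, $(\wt\ga^{s_0},\ga)$ is adjusted for some $s_0$ with $|s_0|\le r(0)\le C'\De$. Its numbers $D_\pm$ differ from the original ones by at most $r_0$. By Lemma~\ref{lem:pairs}, the corresponding times differ by at most $C'\ep$, so $\De$ changes by a factor $1+\err$. The shift by $s_0$ changes $\wt c_0$, $\wt c_1$ by at most $C\ep|s_0|\le C'\ep\De$. This proves (c). It also proves (b), because
$$|\wt c_1|^2-|c_1|^2=\ip{\wt c_1}{\wt c_1-c_1}-\ip{c_1}{c_1-\wt c_1}.$$

Let $D=\min\{D_+,D_-\}$. If $D\le\ep^{-1/2}$, then $\De\ge\Pi(\La\sqrt\ep)\ge9$ for small $\ep$, and (d) holds. Otherwise, Lemma~\ref{lem:pairs} and (\ref{eq:Delta}) give
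$$|f(\ga)-f(\wt\ga)|\le C'e^{-\be D}\le C'e^{-\be/(2\sqrt\ep)}\De\le\De/9$$
for small $\ep$.
\end{proof}

\section{Twisted products}
\label{sect:twisted}

\subsection{Definition and approximation}

Fix $L\ge1$ and $m\in(0,1]$, put $R=L/m$, and fix $\mu>0$ with $\mu^2LR\le m/2$. The formula
$$g_\mu(U,U)=|U|^2-\frac{\mu^2\ip yU^2}{1+\mu^2|y|^2},\qquad U\in T_y\cE,$$
defines on $\cE$ the metric of a hyperboloid of curvature $-\mu^2$. Its geodesics satisfy $y''=\mu^2g_\mu(y',y')y$. On the ball $\cB=\{|y|\le R\}$ we have $|U|^2/2\le g_\mu(U,U)\le|U|^2$.

A $\de_1$-{\em family} is a set $\cA$ of smooth functions
$$A(v,y)=A^0(v)+\ip{A^1(v)}y$$
on $H\times\cE$ that contains the constant $1/4$ and satisfies the following bounds: $A^0\le L$, $|A^1|\le L$, and the first two covariant derivatives of $A^0$, $A^1$ have norm at most $\de_1$. Given such a family, put
$$N(v,y)=m|y|^2+\sup_{A\in\cA}A(v,y),\qquad g=\ep^2N^2g_H+g_\mu.$$
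On $H\times\cB$, the function $N$ is Lipschitz and $1/4\le N\le N_*-1$, where $N_*=2LR+L+1$. We denote by $Z(\cA)$ the space $H\times\cB$ with the length metric of $g$. It is bi-Lipschitz to the product, hence complete.

We approximate $Z(\cA)$ by manifolds. Fix $o\in H$. Take increasing sequences of finite-dimensional totally geodesic subspaces $H_n\ni o$ of $H$ and linear subspaces $\cE_n\sub\cE$, with dense unions. They may be chosen to contain any given finite-dimensional subspaces. Put $Z_n=H_n\times(\cB\cap\cE_n)$. Choose a finite set $\cA_n\sub\cA$ that contains $1/4$ and whose maximum is within $1/n$ of $\sup_\cA A$ on the compact set $Z_n\cap\{|ov|\le n\}$. We give $Z_n$ the smooth metric $\ep^2N_n^2g_H+g_\mu$, where
$$N_n=m|y|^2+\frac1{j_n}\ln\sum_{A\in\cA_n}e^{j_nA},\qquad j_n=n(1+\ln\#\cA_n).$$
Then $1/4\le N_n\le N_*$ on $Z_n$, and $|N_n-N|\le1/n$ where $|ov|\le n$.

At each point, the differential of $N_n-m|y|^2$ is a convex combination of the $dA$, with weights proportional to $e^{j_nA}$. Its Hessian is at least the same combination of the Hessians. For $n\ge4$, the functions with $A\le0$ at the point have total weight at most $e^{-n/4}$. In particular, the Euclidean gradient in $y$ is
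$$\nabla_yN_n=2my+\ov A,\qquad|\ov A|\le L,$$
where $\ov A$ is the projection to $\cE_n$ of the weighted mean of the $A^1(v)$.

\subsection{Curvature}

Put $k=\min\{\mu^2,\,m/(2N_*),\,1/(2N_*^2)\}$.

\begin{lem}\label{lem:curvature}
If $\de_1$ is small depending only on $L$, $m$, then $Z_n$ has sectional curvature at most $-k$.
\end{lem}

\begin{proof}
Put $\psi=\ln(\ep N_n)$. In this proof, Hessians refer to the product metric $g_H+g_\mu$, and the constants in $O(\cdot)$ depend only on $L$, $m$. Let $U$, $U'$ be vector fields on the ball and $V$, $V'$ vector fields on $H_n$. The leaves $\{v=\mathrm{const}\}$ are totally geodesic in $Z_n$, and $\nabla_UV=\nabla_VU=(U\psi)V$. Hence the curvature tensor satisfies $\mathrm R(U,U')V=0$ and
\begin{align*}
\mathrm R(V,U)U'&=-\big(\Hess\psi(U,U')+U\psi\cdot U'\psi\big)V,\\
\mathrm R(V,V')U&=(VU\psi)V'-(V'U\psi)V.
\end{align*}
The leaves $\{y=\mathrm{const}\}$ are umbilical and conformal to $H_n$. For $g_H$-orthonormal $e_1$, $e_2$, the Gauss equation and the formula for a conformal change show that the curvature of the plane $e_1\wedge e_2$ in $Z_n$ is at most
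$$-e^{-2\psi}\big(1+\Hess\psi(e_1,e_1)+\Hess\psi(e_2,e_2)\big).$$

For suitable $e_1$, $e_2$, the unit bivector of a tangent plane of $Z_n$ has the form
$$\Omega+V_1\wedge U_1+V_2\wedge U_2+zV_1\wedge V_2,\qquad V_i=e^{-\psi}e_i,$$
where $\Omega$, $U_i$ are tangent to the ball and $|\Omega|_\mu^2+|U_1|_\mu^2+|U_2|_\mu^2+z^2=1$. Put $\zeta=ze^{-\psi}$, $T_1=U_1+\zeta e_2$ and $T_2=U_2-\zeta e_1$. By the formulas above, the curvature $\mathrm{sec}$ of this plane satisfies
\begin{equation}\label{eq:sec}
-\mathrm{sec}\ge\mu^2|\Omega|_\mu^2+\sum_{i=1}^2\big(\Hess\psi(T_i,T_i)+(U_i\psi)^2\big)+\zeta^2.
\end{equation}

On the ball we have $\Hess|y|^2\ge2g_\mu$, and the Hessian of $\ip{A^1}y$ in $y$ is $\mu^2\ip{A^1}yg_\mu\ge-\frac m2g_\mu$. Thus
$$\Hess N_n(T_i,T_i)\ge m|U_i|_\mu^2-O(\de_1)(|U_i|_\mu^2+\zeta^2).$$
Furthermore, $\Hess\psi=\Hess N_n/N_n-d\psi^2$, $e_i\psi=O(\de_1)$ and $U_i\psi=O(|U_i|_\mu)$. For small $\de_1$, the $i$th summand in (\ref{eq:sec}) is therefore at least $\frac m{2N_*}|U_i|_\mu^2-\zeta^2/4$. Since $\zeta^2\ge z^2/N_*^2$, we get $-\mathrm{sec}\ge k$.
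\end{proof}

For any smooth positive $N$ and $\psi=\ln(\ep N)$, the geodesic equations of $g$ are
\begin{align}
\nabla^H_{v'}v'&=-2\psi'v'+|v'|^2\nabla_v\psi,\label{eq:geod_v}\\
y''&=\mu^2g_\mu(y',y')y+\ep^2N|v'|^2\big(\nabla_yN+\mu^2\ip{\nabla_yN}yy\big).\label{eq:geod_y}
\end{align}
Here $|v'|$ and $\nabla_v$ refer to $g_H$, and $\psi'$ is the derivative along the geodesic.

\begin{lem}\label{lem:radial}
Let $Q$ be an orthogonal projection of $\cE$ with kernel in $\cE_n$. Along a unit speed geodesic of $Z_n$ we have $|Qy|''\ge k|Qy|$ wherever $Qy\ne0$ and $m|Qy|\ge|Q\ov A|$.
\end{lem}

\begin{proof}
At such points, $\ip{\nabla_yN_n}{Qy}\ge m|Qy|^2$ and $\mu^2\ip{\nabla_yN_n}y\ge-m/2$. By (\ref{eq:geod_y}),
$$|Qy|''\ge\frac{\ip{y''}{Qy}}{|Qy|}\ge\Big(\mu^2g_\mu(y',y')+\frac m2\ep^2N_n|v'|^2\Big)|Qy|\ge k|Qy|.$$
\end{proof}

\begin{pro}\label{pro:twisted}
For $\de_1$ as in Lemma~\ref{lem:curvature}, the space $Z(\cA)$ is $\CAT(-k)$. For any two points of $\bigcup_nZ_n$, their midpoints in $Z_n$ converge to their midpoint in $Z(\cA)$.
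\end{pro}

\begin{proof}
Lemma~\ref{lem:radial} with $Q=\mathrm{id}$ and $mR=L$ shows that $Z_n$ has strictly convex boundary. It is complete and simply connected, so it is $\CAT(-k)$ by Lemma~\ref{lem:curvature} and the Cartan--Hadamard theorem.

The distance in $Z_n$ between two fixed points converges to their distance in $Z(\cA)$. For the upper bound, approximate paths by broken geodesics of the product metric with vertices in $\bigcup_nZ_n$. For the lower bound, note that the shortest paths in $Z_n$ stay in a bounded set, on which $|N_n-N|\le1/n$. So the complete length space $Z(\cA)$ is a 4-point limit of $\CAT(-k)$ spaces, and hence it is $\CAT(-k)$ \cite[Theorem~II.3.9]{BH99}. The midpoints in $Z_n$ are approximate midpoints in $Z(\cA)$, so they converge to the midpoint.
\end{proof}

\section{Filling of $M$}
\label{sect:filling}

\subsection{The metric}

For $\ga\in\cL$, with $c_i=c_i(\ga)$ and $f=f(\ga)$, put
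\begin{gather*}
E=|c_1|^2-\frac{\mu^2\ip{c_0}{c_1}^2}{1+\mu^2|c_0|^2},\qquad\xi=\frac{\mu^2(E+\ip{c_0}{c_2})}{1+\mu^2|c_0|^2},\\
\mathsf n=f\sqrt{1-E},\qquad F=\frac{f}{\sqrt{1-E}}(c_2-\xi c_0).
\end{gather*}
By Lemma~\ref{lem:curves}, $0\le E\le3/4$, and so $\mathsf n\ge1/2$. Define
$$N_\ga(v,y)=\mathsf n+\ip F{y-c_0}+m|y-c_0|^2-\de\rho_\ga(v),$$
where $\mathsf n$, $F$, $c_0$ are evaluated at $\ga^{\si_\ga(v)}$. The function $N_\ga$ does not change when $\ga$ is shifted or reversed. The function $A_\ga=N_\ga-m|y|^2$ is affine in $y$, with $A_\ga^1=F-2mc_0$. Let $\cA$ consist of the constant $1/4$ and all the $A_\ga$.

There is $L$, depending only on $\be$, $C_0$, such that $|c_0|<L$, $A_\ga^0\le L$ and $|A_\ga^1|\le L$ whenever $m,\mu\le1$. By Lemma~\ref{lem:curves} and (\ref{eq:busemann}), $\cA$ is a $C\de$-family.

We choose the parameters in the order $m$, $\mu$, $\de$, $r_0$, $\ep$. The number $r_0$ is defined by $\de\ln\cosh r_0=L+LR$, so that
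\begin{equation}\label{eq:far}
A_\ga(v,y)\le0\quad\text{for}\quad r_\ga(v)\ge r_0,\ y\in\cB.
\end{equation}
Each of the others is sufficiently small in terms of $\be$, $C_0$ and the preceding ones. In particular, $m|c_0|^2\le1/8$, the quantities $\err$ are as small as we wish, and Corollary~\ref{cor:key} and Proposition~\ref{pro:twisted} apply. In the end, all the parameters depend only on $\be$, $C_0$. The group $G$ acts isometrically on the $\CAT(-k)$ space $Z=Z(\cA)$.

\subsection{Lifted lines are geodesics}

The {\em lift} of $\ga\in\cL$ is the curve $(\ga(s),c_0(\ga^s))$ in $Z$, with the parameter $t=t_\ga(s)$.

\begin{lem}\label{lem:support}
On the lift of $\wt\ga$ we have $N=N_{\wt\ga}>m|y|^2+1/4$.
\end{lem}

\begin{proof}
It suffices to consider the point $(v,y)=(\wt\ga(0),\wt c_0)$, where a tilde marks the quantities of $\wt\ga$. There $N_{\wt\ga}=\wt{\mathsf n}\ge1/2>m|y|^2+1/4$. We must show that $N_\ga(v,y)\le\wt{\mathsf n}$ for all $\ga\in\cL$. By (\ref{eq:far}), we may assume that $r_\ga(v)\le r_0$. After shifting $\ga$ and possibly reversing it, the pair $(\ga,\wt\ga)$ is adjusted.

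By Corollary~\ref{cor:key}(c), the numbers $|c_0-\wt c_0|^2$, $|c_0|^2-|\wt c_0|^2$ and $\ip{c_0}{c_1}-\ip{\wt c_0}{\wt c_1}$ are at most $C\De$ in absolute value. With part (b), this gives $\wt E-E\le(8/3+\err+C\mu^2)\De$.

Put $q=f/\sqrt{1-E}\ge1$. Since $\sqrt{1-\wt E}\ge1/2\ge\frac12\sqrt{1-E}$, part (d) gives
$$\mathsf n-\wt{\mathsf n}=\frac{f(\wt E-E)}{\sqrt{1-E}+\sqrt{1-\wt E}}+(f-\wt f)\sqrt{1-\wt E}
\le q\Big(\frac23\cdot\frac83+\frac19+\err+C\mu^2\Big)\De.$$
By parts (a) and (c), $\ip F{c_0-\wt c_0}\ge q(2+\err-C\mu^2)\De$. Therefore
$$N_\ga(v,y)-\wt{\mathsf n}\le q\Big(-\frac19+\err+C\mu^2+Cm\Big)\De\le0$$
by the choice of the parameters.
\end{proof}

\begin{lem}\label{lem:geodesic}
The lift of every line is a unit speed geodesic line in $Z$.
\end{lem}

\begin{proof}
Consider first the space $Z'=Z(\{1/4,A_\ga\})$. By Lemma~\ref{lem:support}, near the lift of $\ga$ its metric is the smooth metric $\ep^2N_\ga^2g_H+g_\mu$. On the lift we have $N_\ga=\mathsf n$, $\nabla_yN_\ga=F$, $|v'|=1/(\ep f)$, $y'=c_1$ and $y''=c_2$. So the square of the speed is $\mathsf n^2/f^2+E=1$. The right side of (\ref{eq:geod_y}) is
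$$c_2+\big(\mu^2E-\xi+\mu^2\ip{c_2}{c_0}-\mu^2\xi|c_0|^2\big)c_0=c_2,$$
so (\ref{eq:geod_y}) holds. Since $\nabla\rho_\ga=0$ on $\ga$, both sides of (\ref{eq:geod_v}) are tangent to $\ga$. Thus the covariant acceleration of the lift is a multiple of $v'\ne0$. It vanishes because the speed is constant.

Geodesics of a Riemannian Hilbert manifold are locally shortest \cite[Chapter~VIII]{La99}, and $Z'$ is $\CAT(-k)$ by Proposition~\ref{pro:twisted}. So the lift is shortest in $Z'$ between any two of its points. The metric tensor of $Z$ is at least that of $Z'$, with equality along the lift by Lemma~\ref{lem:support}. Hence the lift is shortest in $Z$ as well.
\end{proof}

\subsection{The convex hull of the lifts}

Let $Y\sub Z$ be the closed convex hull of all the lifts. It is a $G$-invariant $\CAT(-k)$ space.

\begin{lem}\label{lem:proper}
The space $Y$ is proper, and the projection $Y\to H$ identifies $\di Y$ with $X$.
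\end{lem}

\begin{proof}
We exhibit three kinds of closed convex subsets of $Z$ that contain the lifts. By Proposition~\ref{pro:twisted}, it is enough to check convexity in $Z_n$ for large $n$. We may assume that $H_n$, $\cE_n$ contain the finite-dimensional data that define the subset and the two points to be joined.

Use the hyperboloid model, with $v=(v_0,\vec v)$, $o=(1,0)$ and boundary points $x=(1,\vec x)$. The gradient of a Busemann function of $x$ is
$$\nabla B_x=v-\frac x{v_0-\ip{\vec v}{\vec x}},\qquad\text{where}\quad v_0-\ip{\vec v}{\vec x}\ge\frac1{2v_0}.$$
By (\ref{eq:busemann}), the vector $\nabla_v\psi$ in (\ref{eq:geod_v}) is the projection to $TH_n$ of a linear combination of the $\nabla B_x$, $x\in X$. The absolute values of the coefficients have sum at most $CR\de\le1/100$. A function $\ell(v)=\ip{\vec v}e-cv_0$ with $|e|=1$ satisfies $\Hess\ell=\ell g_H$ and $|\nabla\ell|^2\le1+\ell^2$. By (\ref{eq:geod_v}), on a geodesic of $Z_n$ either $v$ is constant or $v'$ never vanishes.

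(1) Let $x\in\di H\sm X$. Take $e=\vec x$ and $c<1$ such that $\ell\le0$ on $X$, and hence on all lines. At an interior maximum of $\ell$ along a geodesic with $\ell>1$ and $v'\ne0$, we would have
$$\ell''\ge|v'|^2\big(\ell-\sqrt{1+\ell^2}/100\big)>0.$$
So $\{\ell\le1\}$ is convex and contains $Y$. The projection $Y\to H$ is a quasi-isometric embedding, so it embeds $\di Y$ into $\di H$. We have just seen that the image misses $x$. It contains $X$ by Lemma~\ref{lem:geodesic}. Thus $\di Y=X$.

(2) Let $\varrho\in(0,1)$. Since $X$ is compact, there is an orthogonal projection $Q'$ with finite-dimensional kernel such that $|Q'\vec x|\le\varrho^2$ on $X$. All lines satisfy
\begin{equation}\label{eq:tube_v}
|Q'\vec v|\le\varrho^2v_0+\varrho\sqrt{v_0}.
\end{equation}
Suppose that the difference of the two sides has a positive interior maximum along a geodesic with $v'\ne0$. Define $\ell$ using $c=\varrho^2$ and the value $e$ of $Q'\vec v/|Q'\vec v|$ at that point. Then $\ell-\varrho\sqrt{v_0}$ has a positive maximum at the same point, and its Hessian there is at least $\frac12\ell g_H$. For $x\in X$ we have $|\ell(x)|\le2\varrho^2$. Since $\varrho^2v_0<\ell^2$,
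$$|d\ell(\nabla B_x)|\le\min\{\ell+4\varrho^2v_0,\sqrt{1+\ell^2}\}\le5\ell.$$
Also $|\nabla(\varrho\sqrt{v_0})|\le\ell/2$. So the second derivative along the geodesic is at least $|v'|^2\ell(1/2-6/100)>0$, a contradiction. Hence (\ref{eq:tube_v}) defines a convex set, and it holds on $Y$.

(3) Along unit speed geodesics of $Z_n$, both $|v'|$ and the right side of (\ref{eq:geod_v}) are bounded independently of $n$. So there is $\nu>0$ with $(v_0^\nu)''\le kv_0^\nu$ along all of them. Choose $T$ with $\varrho\cosh^\nu T\ge R$. The set of lines with $|o\ga(0)|\le T+r_0$ is compact. Hence there is an orthogonal projection $Q$ of $\cE$ with finite-dimensional kernel such that $|Qc_0|\le\varrho$ and $|Q(F-2mc_0)|\le m\varrho/2$ on that set. All lifts satisfy
\begin{equation}\label{eq:tube_y}
|Qy|\le\varrho v_0^\nu.
\end{equation}
At a point of $Z_n$ where (\ref{eq:tube_y}) fails we have $|ov|<T$. By (\ref{eq:far}), there $|Q\ov A|\le m\varrho/2+Le^{-n/4}\le m|Qy|$ for large $n$. By Lemma~\ref{lem:radial}, the function $|Qy|-\varrho v_0^\nu$ is strictly convex along geodesics wherever it is positive. So (\ref{eq:tube_y}) holds on $Y$.

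The exponent $\nu$ does not depend on $\varrho$, and $\varrho$ is arbitrarily small. Thus (\ref{eq:tube_v}) and (\ref{eq:tube_y}) show that bounded subsets of $Y$ are totally bounded. Since $Y$ is complete, it is proper.
\end{proof}

\subsection{The induced M\"obius structure}

\begin{pro}\label{pro:general}
Let $X\sub\di H$ be compact and connected, with more than one point. Let $M$ be a ptolemaic $(\be,C_0)$-standard structure on $X$, and let $G$ be a group of isometries of $H$ that preserves $X$ and $M$. Then $M$ has a proper $\CAT(\ka)$ filling, with $\ka=\ka(\be,C_0)<0$, to which the action of $G$ extends isometrically.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:proper}, $Y$ is a proper $\CAT(-k)$ space, and $\di Y=X$ equivariantly. Given distinct $x,y,z,u\in X$, consider the lifts of the four lines $xz$, $yu$, $xu$, $yz$. Each of the four points is a common end of two lifts. Since $Y$ is $\CAT(-k)$, we can choose points on these two lifts that tend to the common end and whose mutual distance tends to zero. Orient the two lines towards that end, and shift them so that the chosen points have parameter zero. The projection to $H$ is Lipschitz, so the distance between the shifted lines in $\cL$ tends to zero.

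By Lemma~\ref{lem:geodesic}, distances along a lift are given by $\ep\int f_\ga$. Substitute Proposition~\ref{pro:potential}(3) into (\ref{eq:induced}). At each of the four ends, the two terms $b$ have opposite signs and cancel in the limit. We obtain $M_Y=M^{\ep\theta}$. So $(\ep\theta)^{-1}Y$ is the required filling, with $\ka=-k\ep^2\theta^2$.
\end{proof}

Proposition~\ref{pro:general} and Lemma~\ref{lem:fuchsian} give the following.

\begin{cor}\label{cor:quasicircle}
Every ptolemaic $(\be,C_0)$-quasicircle $M$ has a proper $\CAT(\ka)$ filling to which the action of $\Aut M$ extends isometrically, with $\ka<0$ depending only on $\be$, $C_0$.\qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a monotone structure, apply Lemma~\ref{lem:embedding} and then Proposition~\ref{pro:general} with the trivial group $G$. For a strictly monotone structure, apply Lemma~\ref{lem:strict} and Corollary~\ref{cor:quasicircle}. In both cases the constants $\be$, $C_0$ are absolute, and therefore so is the curvature bound. We let $\ka_0$ be the larger of the two bounds.
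\end{proof}

\begin{thebibliography}{EMN19}

\bibitem[Ah38]{Ah38} L.~Ahlfors, An extension of Schwarz's lemma, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem[As83]{As83} P.~Assouad, Plongements lipschitziens dans $\R^n$, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem[BO69]{BO69} R.~Bishop, B.~O'Neill, Manifolds of negative curvature, Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem[Bi21]{Bi21} K.~Biswas, Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces, arXiv:2109.03725.

\bibitem[BS10]{BS10} F.~Bonsante, J.-M.~Schlenker, Maximal surfaces and the universal Teichm\"uller space, Invent. Math. 182 (2010), 279--333.

\bibitem[BH99]{BH99} M.~Bridson, A.~Haefliger, Metric spaces of non-positive curvature, Springer, 1999.

\bibitem[Bu18]{Bu18} S.~Buyalo, On the inverse problem of M\"obius geometry on the circle, arXiv:1810.03133.

\bibitem[Bu19]{Bu19} S.~Buyalo, Inverse problem for M\"obius geometry on the circle, arXiv:1907.12291.

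\bibitem[DS26]{DS26} B.~Duchesne, C.-L.~Simon, The variety of group actions on all algebraic real hyperbolic spaces, arXiv:2603.03863.

\bibitem[EMN19]{EMN19} A.~Eskenazis, M.~Mendel, A.~Naor, Nonpositive curvature is not coarsely universal, Invent. Math. 217 (2019), 833--886.

\bibitem[FH74]{FH74} J.~Faraut, K.~Harzallah, Distances hilbertiennes invariantes sur un espace homog\`ene, Ann. Inst. Fourier 24 (1974), no.~3, 171--217.

\bibitem[FS11]{FS11} T.~Foertsch, V.~Schroeder, Hyperbolicity, $\CAT(-1)$-spaces and the Ptolemy inequality, Math. Ann. 350 (2011), 339--356.

\bibitem[JM26]{JM26} M.~Jyothis, D.~Mart\'inez-Granado, Geodesic currents of coarse negative curvature, arXiv:2605.14469.

\bibitem[La99]{La99} S.~Lang, Fundamentals of differential geometry, Springer, 1999.

\bibitem[LS05]{LS05} U.~Lang, T.~Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

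\bibitem[Le95]{Le95} F.~Ledrappier, Structure au bord des vari\'et\'es \`a courbure n\'egative, S\'emin. Th\'eor. Spectr. G\'eom. 13 (1994--1995), 97--122.

\bibitem[Ma06]{Ma06} V.~Markovic, Quasisymmetric groups, J. Amer. Math. Soc. 19 (2006), 673--715.

\bibitem[MS12]{MS12} R.~Miao, V.~Schroeder, Hyperbolic spaces and Ptolemy M\"obius structures, arXiv:1210.5133.

\bibitem[MP14]{MP14} N.~Monod, P.~Py, An exotic deformation of the hyperbolic space, Amer. J. Math. 136 (2014), 1249--1299.

\bibitem[Se19]{Se19} A.~Seppi, Maximal surfaces in anti-de Sitter space, width of convex hulls and quasiconformal extensions of quasisymmetric homeomorphisms, J. Eur. Math. Soc. 21 (2019), 1855--1913.

\bibitem[Va84]{Va84} J.~V\"ais\"al\"a, Quasim\"obius maps, J. Analyse Math. 44 (1984/85), 218--234.

\end{thebibliography}

\end{document}
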